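\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\def\F{\mathcal{F}}
\def\ex{\mathrm{ex}}
\def\qed{$\hfill\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of an exact Tur\'an result for tripartite 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantel's theorem on triangle-free graphs has several counterparts for 3-graphs. One of them, due to Sanitt and Talbot, concerns 3-graphs containing neither $K_4^-=\{123,124,134\}$ nor $F_6=\{123,124,345,156\}$. Among these the balanced complete tripartite 3-graph is the only largest one of order $n$, except that for $n=5$ its place is taken by the tight cycle $C_5^{(3)}$. We give a short proof of this theorem for all $n\geq 3$, including uniqueness. The only outside result it uses is Tur\'an's theorem for $K_4$.
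\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ consists of a vertex set $V(G)$ and a set $E(G)$ of $r$-element subsets of $V(G)$, its \emph{edges}. Its \emph{order} is $|V(G)|$ and its \emph{size} is $e(G)=|E(G)|$. For a family $\F$ of $r$-graphs, we call $G$ \emph{$\F$-free} when no subgraph of $G$ is a copy of a member of $\F$. The \emph{Tur\'an number} $\ex(n,\F)$ is the largest size of an $\F$-free $r$-graph of order $n$. The ratio $\ex(n,\F)/\binom nr$ converges \cite{KNS}, and its limit $\pi(\F)$ is the \emph{Tur\'an density}.

For graphs the subject begins with the theorems of Mantel \cite{M} and Tur\'an \cite{T}. We need one case of the latter. Write $T_3(n)$ for the complete tripartite graph of order $n$ whose class sizes differ by at most one, and $t_3(n)$ for its size.

\begin{thm}[Tur\'an \cite{T}]\label{turan:thm}
A $K_4$-free graph of order $n$ has at most $t_3(n)$ edges, and $T_3(n)$ is the only one with this many.
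\end{thm}

Exact results for 3-graphs are much rarer. Let $S_3(n)$ be the 3-graph formed by the triangles of $T_3(n)$, and let $s_3(n)$ be its size. Put $K_4^-=\{123,124,134\}$ and $F_5=\{123,124,345\}$. A 3-graph containing neither is called \emph{cancellative}. Answering a question of Katona, Bollob\'as \cite{B} showed that $S_3(n)$ is the only largest cancellative 3-graph of order $n$. For large $n$ it is enough to forbid $F_5$, by work of Frankl and F\"uredi \cite{FF} and of Keevash and Mubayi \cite{KM}.

Adding one edge to $F_5$ gives $F_6=\{123,124,345,156\}$. Baber and Talbot \cite{BT} proved by a flag algebra computation that $F_6$, like $F_5$, has Tur\'an density $2/9$. Sanitt and Talbot then found the following exact result, in which $C_5^{(3)}=\{123,234,345,145,125\}$. From now on $\F=\{K_4^-,F_6\}$.

\begin{thm}[Sanitt and Talbot \cite{ST}]\label{main:thm}
Let $n\geq 3$. Up to isomorphism there is exactly one $\F$-free 3-graph of order $n$ and size $\ex(n,\F)$. It is $C_5^{(3)}$ for $n=5$, and $S_3(n)$ for all other $n$.
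\end{thm}

Since $F_6$ lies in a blow-up of $K_4^-$, we have $\pi(F_6)=\pi(\F)$ by a theorem of Brown and Simonovits \cite{BS}. As noted in \cite{ST}, this recovers the density.

\begin{cor}\label{density:cor}
$\pi(F_6)=2/9$.
\end{cor}

Recently Li and Liu \cite{LL} used symmetrization to show that $\pi(\{K_4^-,F_6\cup\{257\}\})=2/9$. This also implies Corollary \ref{density:cor}, but does not give the exact result.

The aim of this note is a simpler proof of Theorem \ref{main:thm}. We keep the outer induction of \cite{ST}: choose an edge with a large link-neighbourhood, delete its vertices, and bound the size of its link graph. Lemmas \ref{edge:lem} and \ref{struct:lem} below are adapted from that paper. The count behind the first goes back to de Caen \cite{dC}, and coloured link graphs were used for cancellative 3-graphs in \cite{KM}.

What is new is the proof of the bound on the link graph, which occupies most of \cite{ST}. There the link graph is split into two parts. One is handled by an induction that removes pairs of vertices, with three cases and further checks on three and four vertices, and the other by a numerical optimization. Here we remove single vertices, always from outside the link-neighbourhood, so that the hypothesis of the induction survives automatically. One degree estimate disposes of both the copies of $K_4$ and the multiple edges outside the link-neighbourhood, and Tur\'an's theorem applies to what is left. A small lemma on $C_5^{(3)}$ deals with the one exceptional configuration. It also replaces the enumerations in \cite{ST} for $n=5$ and $n=8$, and the appeal to Bollob\'as's theorem.

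\section{Tur\'an number}

For distinct vertices $u,v$ of a 3-graph $G$ let $N(uv)=\{w:uvw\in E(G)\}$. An $\F$-free 3-graph obeys the following rule:
\begin{equation}\label{rule:eq}
\text{if } pqu,\ pqv,\ uvw \text{ are edges, then } w\notin\{p,q\} \text{ and } N(pw)\subseteq\{q,u,v\}.
\end{equation}
Indeed, $w\in\{p,q\}$ would give a $K_4^-$, and any other vertex in $N(pw)$ would complete an $F_6$.

\medskip
\emph{Proof of Theorem \ref{main:thm}:} Neither member of $\F$ is tripartite, so $S_3(n)$ is $\F$-free. We argue by induction on $n$. The cases $n=3,4$ are immediate, since on four vertices any two triples form $S_3(4)$ and any three form $K_4^-$. The case $n=5$ is the first part of the next lemma. All four lemmas stated during this proof are proved after it.

\begin{lemma}\label{cycle:lem}
\begin{itemize}
\item[(i)] An $\F$-free 3-graph of order $5$ has at most five edges, and $C_5^{(3)}$ is the unique one with five.
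\item[(ii)] If $U$ spans a $C_5^{(3)}$ in an $\F$-free 3-graph, then each vertex outside $U$ forms an edge with at most one pair from $U$.
\end{itemize}
\end{lemma}

Now let $G$ be $\F$-free, with $n\geq 6$ vertices and at least $s_3(n)$ edges. We must show that $G=S_3(n)$.

Given an edge $abc$, the sets $A=N(bc)$, $B=N(ac)$ and $C=N(ab)$ are disjoint, because $G$ has no $K_4^-$. They contain $a$, $b$ and $c$ respectively. Define
\[
\Gamma=(A\cup B\cup C)\setminus\{a,b,c\},\qquad R=V(G)\setminus(A\cup B\cup C).
\]
Following \cite{ST}, we call $\Gamma$ the \emph{link-neighbourhood} of $abc$. The \emph{link graph} $L$ is the multigraph on $\Gamma\cup R$ in which $x$ and $y$ are joined by an edge of \emph{colour} $i\in\{a,b,c\}$ whenever $ixy\in E(G)$. A pair joined in more than one colour is \emph{multiple}. Degrees in $L$, and its size $e(L)$, are counted with multiplicity. Sorting the edges of $G$ by their intersection with $abc$ gives
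\begin{equation}\label{count:eq}
e(G)=e(G-\{a,b,c\})+e(L)+|\Gamma|+1.
\end{equation}

\begin{lemma}\label{edge:lem}
An $\F$-free 3-graph with $n\geq 6$ vertices and at least $s_3(n)$ edges has an edge for which $|\Gamma|+3>2n/3$.
\end{lemma}

\begin{lemma}\label{key:lem}
Let $abc$ be an edge of an $\F$-free 3-graph of order $n\geq 6$, and suppose that $|\Gamma|+3>2n/3$. Then
\[
e(L)\leq t_3(n-3)+|R|.
\]
If equality holds, then $R=\emptyset$ and $L$ is the simple graph $T_3(n-3)$.
\end{lemma}

We also record some local properties of the link graph.

\begin{lemma}\label{struct:lem}
For any edge $abc$ of an $\F$-free 3-graph the following hold in $L$, as do the statements obtained by permuting the roles of $a,b,c$.
\begin{itemize}
\item[(i)] Three pairwise adjacent vertices span exactly three edges, one of each colour.
\item[(ii)] If $xy$ has colours $a$ and $b$, then no other pair containing $x$ has colour $c$. In particular, a pair of multiplicity three meets no other edge.
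\item[(iii)] If $x\in A$ and $xy$ has colour $a$, then no other pair containing $y$ has colour $b$ or $c$.
\item[(iv)] If $xy$ is multiple and $x\in\Gamma$, then $xy$ has multiplicity two and is the only multiple pair containing $y$.
\item[(v)] Every vertex of a $K_4$ belongs to $R$ and lies in no multiple pair.
\end{itemize}
\end{lemma}

Fix an edge $abc$ as in Lemma \ref{edge:lem}. If $G-\{a,b,c\}$ were $C_5^{(3)}$, then $n=8$ and Lemma \ref{cycle:lem}(ii) would give $e(L)\leq 3$. By (\ref{count:eq}) we would have $e(G)\leq 5+3+5+1<18=s_3(8)$. So this does not happen, and the inductive hypothesis gives $e(G-\{a,b,c\})\leq s_3(n-3)$ (for $n=8$, note that $s_3(5)=4$). Now (\ref{count:eq}) and Lemma \ref{key:lem} yield
\[
e(G)\leq s_3(n-3)+t_3(n-3)+(n-3)+1=s_3(n).
\]
The last step is the expansion of $(n_1+1)(n_2+1)(n_3+1)$, where $n_1,n_2,n_3$ are the class sizes of $T_3(n-3)$. Hence equality holds in Lemma \ref{key:lem}, so $A,B,C$ partition $V(G)$ and $L=T_3(n-3)$.

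Since $n-3\geq 3$, each edge of $L$ lies in a triangle, and this triangle uses all three colours. By Lemma \ref{struct:lem}(iii), no vertex of $A$ is on an edge of colour $a$, and likewise for $B$ and $C$. So in each triangle the vertex on the edges of colours $b$ and $c$ lies in $A$, and so on. Thus edges of colour $a$ join $B$ to $C$, and similarly for the other colours. As $L$ has $t_3(n-3)$ edges, it contains all such pairs and the partition is balanced. In particular $|A|,|B|,|C|\geq 2$, and every transversal of $A,B,C$ that meets $\{a,b,c\}$ is an edge of $G$.

Suppose that some edge $uvw$ of $G$ is not a transversal, say $u,v\in A$. If $w\in B$ then $uvw,uwc,vwc$ form a $K_4^-$, and $w\in C$ is excluded in the same way. If $w\in A$, then (\ref{rule:eq}) applied to $bcu,bcv,uvw$ gives $N(bw)\subseteq\{c,u,v\}$. This is false, since $C\subseteq N(bw)$ and $|C|\geq 2$. Therefore $G\subseteq S_3(n)$, and comparing sizes gives $G=S_3(n)$. \qed

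\medskip
The choice of edge comes from averaging.

\medskip
\emph{Proof of Lemma \ref{edge:lem}:} For each edge $abc$ we have $|\Gamma|+3=|N(ab)|+|N(ac)|+|N(bc)|$. By the Cauchy--Schwarz inequality, the average of this over all edges is
\[
\frac{1}{e(G)}\sum_{uv\in\binom{V(G)}{2}}|N(uv)|^2\geq\frac{9e(G)}{\binom n2}\geq\frac{18s_3(n)}{n(n-1)}.
\]
According to the residue of $n$ modulo $3$, the number $27s_3(n)$ is $n^3$, $n^3-3n+2$ or $n^3-3n-2$. Each of these exceeds $n^2(n-1)$, so the average exceeds $2n/3$. \qed

\medskip
We come to the main step.

\medskip
\emph{Proof of Lemma \ref{key:lem}:} Put $\gamma=|\Gamma|$, $r=|R|$ and $s=\gamma+r=n-3$. The hypotheses give
\[
\gamma\geq 2\qquad\text{and}\qquad 2r\leq\gamma+2.
\]
We use induction on $n$, together with the identity $t_3(s)-t_3(s-1)=\lfloor 2s/3\rfloor$.

\medskip
\textbf{Case (i):} Some $K\subseteq R$ is a multiple pair or spans a $K_4$. (This forces $r\geq 2$, and so $n\geq 7$.)

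We claim that some $y\in K$ has degree at most $\gamma/2+r$ in $L$. If $K$ is a pair of multiplicity three, its vertices have degree $3\leq\gamma/2+r$ by Lemma \ref{struct:lem}(ii). Otherwise the claim follows by averaging over $K$, once we know that
\begin{center}
each vertex of $\Gamma$ sends at most $|K|/2$ edges to $K$,\\ and each vertex of $R$ sends at most $|K|$.
\end{center}
Suppose first that $K$ is a pair of multiplicity two. Its own vertices send two edges to $K$. By Lemma \ref{struct:lem}(i), any other vertex has at most one neighbour in $K$. It sends at most two edges to that neighbour by Lemma \ref{struct:lem}(ii), and at most one if it lies in $\Gamma$, by Lemma \ref{struct:lem}(iv). Suppose next that $K$ spans a $K_4$. By Lemma \ref{struct:lem}(v) no multiple pair meets $K$, so every vertex sends at most four edges to $K$. A vertex of $\Gamma$ sends at most two, since it is in no $K_4$. This proves the claim.

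Now $\gamma/2+r=2s/3+(2r-\gamma)/6\leq 2s/3+1/3$, so $y$ has degree at most $\lfloor 2s/3\rfloor+1$. Deleting $y$ from the 3-graph leaves $\Gamma$ unchanged, so the hypotheses of the lemma still hold. Moreover $R\setminus\{y\}\neq\emptyset$, so the inductive bound is strict. Hence
\[
e(L)<t_3(s-1)+(r-1)+\lfloor 2s/3\rfloor+1=t_3(s)+r.
\]

\textbf{Case (ii):} There is no such $K$.

By Lemma \ref{struct:lem}(v), the simple graph underlying $L$ is $K_4$-free. Every multiple pair meets $\Gamma$, so by Lemma \ref{struct:lem}(iv) it has multiplicity two. Thus $e(L)\leq t_3(s)+m$, where $m$ is the number of multiple pairs.

Assume first that every multiple pair also meets $R$. Their ends in $R$ are distinct by Lemma \ref{struct:lem}(iv), so $m\leq r$ and $e(L)\leq t_3(s)+r$. Equality requires that $m=r$ and that the underlying graph is $T_3(s)$. In that event every edge lies in a triangle, so Lemma \ref{struct:lem}(i) gives $m=0$. Then $R=\emptyset$ and $L=T_3(s)$, as required.

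Assume instead that some multiple pair $xy$ lies inside $\Gamma$. The set $\{a,b,c,x,y\}$ then spans five edges of the 3-graph: $abc$, two containing $xy$, and one for each of $x,y\in\Gamma$. By Lemma \ref{cycle:lem}(i) it spans a $C_5^{(3)}$. By Lemma \ref{cycle:lem}(ii), each vertex of $R$ sends at most one edge of $L$ to $\{x,y\}$. The other vertices of $\Gamma$ send none, since each already forms an edge with a pair from $\{a,b,c\}$. The multiple pairs form a forest, because each has an end lying in no other, so at most $s-3$ of them lie in $L-\{x,y\}$. Therefore
\[
e(L)\leq 2+r+t_3(s-2)+(s-3)<t_3(s)+r,
\]
since $t_3(s)-t_3(s-2)=s-1+\lfloor s/3\rfloor$ and $s\geq 3$. \qed

\medskip
It remains to derive the two local lemmas from (\ref{rule:eq}).

\medskip
\emph{Proof of Lemma \ref{cycle:lem}:} (i) Replace each triple by its complementary pair. The 3-graph is $\F$-free exactly when each vertex is missed by at most two triples, that is, when the resulting graph has maximum degree at most two. Such a graph on five vertices has at most five edges, with equality only for the pentagon, which corresponds to $C_5^{(3)}$.

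(ii) Let the edges in $U$ be $123,234,345,145,125$, and let $z\notin U$. Applying (\ref{rule:eq}) to $123,125,354$ gives $N(14)\subseteq U$. So, by symmetry, $z$ can form edges only with cyclically consecutive pairs. If it does so with two of them, we may take these to be $12$ and $23$, or $12$ and $34$. In the first case $12z,23z,123$ form a $K_4^-$. In the second, (\ref{rule:eq}) applied to $123,12z,3z4$ gives $N(14)\subseteq\{2,3,z\}$, whereas $5\in N(14)$. \qed

\medskip
\emph{Proof of Lemma \ref{struct:lem}:} (i) Suppose that $xy$ and $xz$ share a colour, say $a$, and that $yz$ has colour $i$. Applying (\ref{rule:eq}) to $axy,axz,yzi$ gives $i\neq a$ and $N(ai)\subseteq\{x,y,z\}$. But $N(ai)$ contains the third vertex of $abc$. So no colour appears on two sides of a triangle, and each side has exactly one of the three colours.

(ii) Applying (\ref{rule:eq}) to $xya,xyb,abc$ gives $N(xc)\subseteq\{y,a,b\}$.

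(iii) Applying (\ref{rule:eq}) to $bca,bcx,axy$ gives $N(by)\subseteq\{c,a,x\}$. By symmetry $N(cy)\subseteq\{b,a,x\}$.

(iv) Say $x\in A$. The pair $xy$ does not have both colours $b$ and $c$, as $xbc,xyb,xyc$ would form a $K_4^-$. So it has colour $a$ and exactly one other colour. By (iii), any other pair containing $y$ can only have colour $a$.

(v) By (i), a $K_4$ contains no multiple pair, and each of its vertices $x$ is on one edge of each colour within it. So $x$ lies in no multiple pair, by (ii). If $x\in\Gamma$, say $x\in A$, then its neighbour in colour $a$ within the $K_4$ contradicts (iii). \qed

\section{Conclusion}

The proof rests on the agreement of two thresholds. Averaging supplies an edge for which $R$ holds less than a third of the vertices. A third is also the proportion at which the degree bound $|\Gamma|/2+|R|$ reaches $\frac23(|\Gamma|+|R|)$, the cost of a vertex in Tur\'an's theorem.

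Some condition on $\Gamma$ is needed in Lemma \ref{key:lem}. Take the edge $abc$ together with all triples $axy$ and $bxy$, where $xy$ runs over a balanced complete bipartite graph on the other vertices. This 3-graph is $\F$-free, yet the link graph of $abc$ has about $n^2/2$ edges.

Sanitt and Talbot also state, without proof, a stability version of Theorem \ref{main:thm}. We have not treated it here.

\end{document}
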